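\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\kk}{\mathrm{k}^{\mathrm{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}

\title{A short proof of the formula for the cohomological dimension of maximally complete fields}
\author{Claude}
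\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Izquierdo, Lucchini Arteche and Manzano Flores recently proved that a Henselian field $K$ of rank one and mixed characteristic $(0,p)$, with value group $\Gamma$ and residue field $k$, satisfies $\dim_p(K)\geq\dim_{\F_p}(\Gamma/p\Gamma)+\dim_p(k)$, with equality if $K$ is maximally complete. We give a short direct proof, valid for discrete and dense value groups alike. It rests on a finite product expansion of principal units, which comes from a single chain of balls. We then give short proofs of their two structure theorems on the Milnor $\mathrm{K}$-theory of $K$ modulo $p$, although the dimension formula no longer depends on them.

\medskip
\noindent\textbf{MSC Classes:} 12G10, 12J10, 19D45.
\end{abstract}

\section{Introduction}

For a Henselian field $(K,v)$ with value group $\Gamma$ and residue field $k$, one would like to read off the $p$-cohomological dimension of $K$ from the formula
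\begin{equation}\label{eq formula}
\dim_p(K)=\dim_{\F_p}(\Gamma/p\Gamma)+\dim_p(k).
\end{equation}
The hard case is that of mixed characteristic $(0,p)$, where $\dim_p(k)$ is Kato's $p$-dimension (Definition \ref{def dim}). Kato \cite{Kato} settled it for complete discretely valued fields by studying the unit filtration on Milnor $\mathrm{K}$-theory modulo $p$; see also \cite{BK,CT}. For other valuations of rank one the formula can fail. The main theorem of Izquierdo, Lucchini Arteche and Manzano Flores \cite[Thm.~1.4]{ILM} says that the inequality $\geq$ is always true, and that \eqref{eq formula} holds for maximally complete fields.

\paragraph{Motivation}
The proof in \cite{ILM}, the only one we know of, goes through two structure theorems. The first determines all the graded pieces of the unit filtration, by means of norm varieties and a duality argument. The second says that over a maximally complete field every nonzero class is seen by a graded piece; it uses the first one and two transfinite inductions. Yet \eqref{eq formula} only asks whether the groups in the top degrees vanish, and one may hope to decide this directly.

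\paragraph{Results}
We give such a direct proof of the full statement (Theorem \ref{thm cd}). It includes the discrete case, which \cite{ILM} quotes from \cite{Kato}. The same tools then give the two structure theorems (Theorems \ref{thm graded} and \ref{thm limit}), with no finiteness assumption on $\Gamma/p\Gamma$ or $[k:k^p]$. As in \cite{ILM}, we take the norm residue theorem and the Bloch--Kato--Gabber theorem for granted. No result of \cite{ILM} is used.

\paragraph{On the proofs}
Put $e=pv(p)/(p-1)$, and let $t_1,\dots,t_n$ lift a basis of $\Gamma/p\Gamma$ together with a $p$-basis of $k$. The key observation is that the map
\[(\lambda_i)_{i\in\{0,\dots,p-1\}^n}\longmapsto(1-\lambda_0)^p\prod_{i\neq0}(1-\lambda_i^pt^i)\]
is an isometry up to level $e$. The tuples that approximate a given principal unit to a given precision therefore form a ball. Over a maximally complete field these balls have a common point, which gives an expansion of the unit up to level $e$. The Steinberg relation applies to each factor $1-\lambda_i^pt^i$, and moves any class of large degree from level $\gamma$ to level $\gamma+\min\{\gamma,v(p)\}$. After finitely many moves the class is zero, so no limit is ever taken in $\mathrm{K}$-theory. The lower bound only needs a logarithmic derivative over the maximal unramified extension.

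Several ingredients come from earlier work. The symbol identities of Section \ref{sec prelim}, the maps $\rho$ and the use of the Hochschild--Serre spectral sequence go back to \cite{Kato} and \cite[\S\S4--5]{BK}, and they are also used in \cite{ILM}. Writing classes with the $t_j$ as common slots is done in \cite[Prop.~2.2]{PS} for discrete valuations and in \cite[Lem.~4.3]{ILM} for dense ones. Best approximation by nested balls is a standard device, developed systematically by Kuhlmann \cite{Ku2}. Our product expansion is a multiplicative analogue of his results on additive polynomials \cite{Ku1}, and it replaces both the additive expansion \cite[Lem.~4.2]{ILM} and the transfinite induction proving \cite[Thm.~1.3]{ILM}. For Theorem \ref{thm graded} we keep Kato's idea of multiplying by a class of complementary level, and the idea of \cite{ILM} of adjoining a Gauss variable. What changes is that one unit suffices as a multiplier, and that a comparison of degrees (Lemma \ref{lem generic}) takes the place of norm varieties.

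\paragraph{Structure of the article}
Sections \ref{subsec setting} and \ref{subsec results} give the notation, the quoted results and the statements. Section \ref{sec prelim} contains the computations with symbols, and Section \ref{sec maximal} the product expansion. The proof of Theorem \ref{thm cd} ends in Section \ref{sec cd}. Sections \ref{sec graded} and \ref{sec limit} prove Theorems \ref{thm graded} and \ref{thm limit}.

\subsection{Setting, conventions and notation}\label{subsec setting}

\paragraph{Dimension of a field}
Let $F$ be a field of characteristic $p$. We call the forms $\omega=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_m}{y_m}$ \emph{logarithmic}. Let $\wp:\Omega_F^m\to\Omega_F^m/d\Omega_F^{m-1}$ be the additive map with $\wp(x\omega)=(x^p-x)\omega$ for $x\in F$ and $\omega$ logarithmic. Its kernel is denoted by $\nu_m(F)$ and its cokernel by $H_p^{m+1}(F)$.

\begin{definition}\label{def dim}
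If $F$ has characteristic $p$, then $\dim_p(F)$ is the infimum of the integers $m$ such that $[F:F^p]\leq p^m$ and $H_p^{m+1}(F')=0$ for every finite extension $F'/F$. In any other characteristic, $\dim_p(F)$ is the $p$-cohomological dimension of the absolute Galois group $\Gal(F)$.
\end{definition}

\paragraph{Valued fields}
Throughout, $(K,v)$ is a Henselian field of characteristic $0$, with value group $\Gamma\subseteq\R$, valuation ring $\OO_K$ and residue field $k$ of characteristic $p$. A bar denotes a class in $k$ or in $\Gamma/p\Gamma$. The maximal unramified extension $K^\unr$ has value group $\Gamma$, residue field the separable closure $k^s$, and Galois group $\Gal(k)$. We let $\zeta$ be a primitive $p$-th root of unity, not necessarily in $K$, and put
\[\varpi=\zeta-1,\qquad e=\frac{pv(p)}{p-1}=v(\varpi^p),\qquad g=\dim_{\F_p}(\Gamma/p\Gamma),\qquad p^r=[k:k^p].\]
If $r$ is finite, then $\dim_p(k)=r+1$ when $H_p^{r+1}(l)\neq0$ for some finite extension $l/k$, and $\dim_p(k)=r$ otherwise. A finite extension $L/K$, with value group $\Gamma_L$ and residue field $l$, has the same $g$ and $r$ as $K$: compute $[\Gamma_L:p\Gamma]$ and $[l:k^p]$ in two ways. In particular $\dim_p(l)\leq\dim_p(k)$.

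The field $K$ is \emph{maximally complete} if every chain of balls $\{x:v(x-a)\geq\delta\}$, with $a\in K$ and $\delta\in\R$, has nonempty intersection. This is equivalent to the existence of pseudo-limits for all pseudo-Cauchy sequences, and to the absence of proper immediate extensions. It passes to finite extensions. See \cite[Thm.~4]{Kaplansky} and \cite[Ch.~4]{vR}.

\paragraph{Milnor $\mathrm{K}$-theory of valued fields}
Write $\kk_q=\K_q/p$. For \emph{real} $\gamma>0$, let $U^\gamma=\{x\in K:v(x-1)\geq\gamma\}$, and let $u_q^\gamma\subseteq\kk_q(K)$ be generated by the symbols with an entry in $U^\gamma$. For $\gamma\geq0$, the groups $U^{>\gamma}$ and $u_q^{>\gamma}$ are the unions of the $U^\delta$ and of the $u_q^\delta$ over $\delta>\gamma$. We set
\[\gamma^+=\gamma+\min\{\gamma,v(p)\}.\]
We fix an $\F_p$-linear section of $v:K^\times/K^{\times p}\to\Gamma/p\Gamma$, and let $\pi^{\bar\gamma}\in K^\times$ represent the image of $\bar\gamma$. The same elements are used over any extension of $K$ with value group $\Gamma$.

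\paragraph{Quoted results}
Besides basic valuation theory and Galois cohomology, we use the following facts. The last one is not needed for Theorem \ref{thm cd}.
\begin{enumerate}
\item[(F1)] (Rost--Voevodsky \cite{Voevodsky}.) For $F$ of characteristic $0$, the Galois symbol $\kk_q(F)\to H^q(F,\mu_p^{\otimes q})$ is an isomorphism.
\item[(F2)] (Bloch--Kato--Gabber \cite[Thm.~9.5.2]{GS}.) For $F$ of characteristic $p$, the differential symbol $\mathrm{dlog}:\kk_m(F)\to\nu_m(F)$ is an isomorphism.
\item[(F3)] (\cite[II, \S2.2]{Serre}, \cite{Kato}.) The group $\Gal(k)$ has $p$-cohomological dimension at most $1$. The connecting map of $0\to\nu_m(k^s)\to\Omega^m_{k^s}\xrightarrow{\wp}\Omega^m_{k^s}/d\Omega^{m-1}_{k^s}\to0$ gives an isomorphism $H_p^{m+1}(k)\cong H^1(k,\nu_m(k^s))$. For logarithmic $\omega$ it sends $x\omega$ to $\chi_x\cup\omega$, where $\chi_x$ is the Artin--Schreier character of $x$.
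\item[(F4)] (Cartier \cite[Thm.~9.4.3]{GS}.) For $F$ of characteristic $p$, the rule $x\omega\mapsto x^p\omega$, for logarithmic $\omega$, defines an isomorphism $C^{-1}$ from $\Omega_F^m$ onto the closed $m$-forms modulo the exact ones.
\end{enumerate}
By (F3), for any $\Gal(K)$-module $M$ killed by $p$ the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq HS}
0\to H^1(k,H^q(K^\unr,M))\to H^{q+1}(K,M)\to H^{q+1}(K^\unr,M).
\end{equation}

\subsection{Main results}\label{subsec results}

The three statements below are Theorems 1.4, 1.2 and 1.3 of \cite{ILM}, in this order.

\begin{theorem}\label{thm cd}
Every Henselian valued field $(K,v)$ of rank one and mixed characteristic $(0,p)$ satisfies
\[\dim_p(K)\geq\dim_{\F_p}(\Gamma/p\Gamma)+\dim_p(k).\]
If $K$ is maximally complete, the two sides are equal.
\end{theorem}

\begin{theorem}\label{thm graded}
Assume that $\zeta\in K$, and let $q\geq1$.
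\begin{enumerate}
\item[(i)] The rule $(\bar\gamma_1\wedge\dots\wedge\bar\gamma_j)\otimes\{\bar y_{j+1},\dots,\bar y_q\}\mapsto\{\pi^{\bar\gamma_1},\dots,\pi^{\bar\gamma_j},y_{j+1},\dots,y_q\}$ defines an isomorphism $\bigoplus_j\Lambda^j(\Gamma/p\Gamma)\otimes\kk_{q-j}(k)\to\kk_q(K)/u_q^{>0}$.
\end{enumerate}
Let $\gamma\in\Gamma$ with $0<\gamma\leq e$. Let $c\in\pi^{\bar\gamma}K^{\times p}$ have value $\gamma$, with $c=\varpi^p$ if $\gamma=e$. Then
\[(\bar\gamma_1\wedge\dots\wedge\bar\gamma_j)\otimes\bar x\,\frac{d\bar y_{j+2}}{\bar y_{j+2}}\wedge\dots\wedge\frac{d\bar y_q}{\bar y_q}\longmapsto\{\pi^{\bar\gamma_1},\dots,\pi^{\bar\gamma_j},1+cx,y_{j+2},\dots,y_q\}\]
defines an isomorphism onto $u_q^\gamma/u_q^{>\gamma}$ from the following group:
\begin{enumerate}
\item[(ii)] $\bigoplus_j\Lambda^j\Delta\otimes\Omega_k^{q-j-1}$, if $\gamma<e$, $\gamma\notin p\Gamma$ and $\Gamma/p\Gamma=\langle\bar\gamma\rangle\oplus\Delta$;
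\item[(iii)] $\bigoplus_j\Lambda^j(\Gamma/p\Gamma)\otimes(\Omega_k^{q-j-1}/\ker d)$, if $\gamma<e$ and $\gamma\in p\Gamma$;
\item[(iv)] $\bigoplus_j\Lambda^j(\Gamma/p\Gamma)\otimes H_p^{q-j}(k)$, if $\gamma=e$.
\end{enumerate}
Here $0\leq j\leq q-1$. Finally, $u_q^{>e}=0$.
\end{theorem}

\begin{theorem}\label{thm limit}
Assume that $K$ is maximally complete and contains $\zeta$. Then $\bigcap_{\gamma<\delta}u_q^\gamma=u_q^\delta$ for every $q\geq1$ and every real $\delta$ with $0<\delta\leq e$.
\end{theorem}

\begin{remark}
In the last two theorems \cite{ILM} takes $\Gamma$ dense, and asks that the generators of $u_q^\gamma$ be sums of symbols of units. This gives the same filtration. Indeed, if $0<v(y)<v(x)$ and $1-z=(1-x)(1-y)$, then $\{1-x,y\}=\{1-z,y\}=\{1-z,y/z\}$, where $1-z\in U^{>0}$ and $y/z$ is a unit. By density such $y$ generate $K^\times$, so the entries of a generator can be turned into units one after another.
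\end{remark}

\section{Preliminary computations}\label{sec prelim}

\begin{lemma}\label{lem level e}
Assume that $\zeta\in K$, and let $x\in\OO_K$. The Kummer character of $1+\varpi^px$ is the inflation of $\chi_{\bar x}$. In particular $1+\varpi^px\in K^{\times p}$ if $\bar x\in\wp(k)$, so that $U^{>e}\subseteq K^{\times p}$ and $u_q^{>e}=0$.
\end{lemma}

\begin{proof}
The monic polynomial $P(Z)=\varpi^{-p}((1+\varpi Z)^p-1)$ has the roots $(\zeta^a-1)/(\zeta-1)$, with residues $a\in\F_p$. So $P$ is integral and reduces to $Z^p-Z$. By Hensel's lemma there is $z\in\OO_{K^\unr}$ with $P(z)=x$. Then $(1+\varpi z)^p=1+\varpi^px$ and $\bar z^p-\bar z=\bar x$. If $\sigma(1+\varpi z)=\zeta^a(1+\varpi z)$, then $\sigma\bar z=\bar z+a$.
\end{proof}

\begin{lemma}\label{lem symbols}
Let $\gamma,\delta>0$ and let $x\in K^\times$ with $v(x)\geq\gamma$.
\begin{enumerate}
\item[(i)] If $y\in K^\times$ and $v(y)\geq\delta$, then $\{1-x,1-y\}=\left\{1-xy,\,-x\frac{1-y}{1-x}\right\}\in u_2^{\gamma+\delta}$.
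\item[(ii)] For $y\in K^\times$ we have $\{y,y\}\in u_2^{v(p)}$ and $\{1-x,y,y\}\in u_3^{\gamma^+}$.
\item[(iii)] If $y=\sum_hy_h$ is a finite sum with $y,y_h\in K^\times$ and $v(y_h)\geq v(y)$, then
\[\{1-x,y\}\equiv\sum_h\{1-xy_h/y,\,y_h\}\pmod{u_2^{2\gamma}}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $b=-x\frac{1-y}{1-x}$, so that $1-b=\frac{1-xy}{1-x}$. The Steinberg relation gives $\{1-xy,b\}=\{1-x,b\}$. This equals $\{1-x,1-y\}$, because $\{1-x,x\}=\{1-x,x-1\}=0$.

(ii) We have $\{y,y\}=\{-1,y\}$, and $-1$ is a $p$-th power if $p$ is odd and lies in $U^{v(p)}$ if $p=2$. Now apply (i).

(iii) We have $\{1-x,y\}=\{1-x,y/x\}$ and $1-x\in U^{2\gamma}\prod_h(1-xy_h/y)$. Moreover $\{1-xy_h/y,y/x\}=\{1-xy_h/y,y_h\}$, again by the Steinberg relation.
\end{proof}

Let $A=\Lambda^*(\Gamma/p\Gamma)\otimes_{\F_p}\Omega_k^*$ be the exterior algebra of the $k$-vector space $A^1=(\Gamma/p\Gamma\otimes k)\oplus\Omega_k^1$, which has dimension $g+r$. Define a homomorphism
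\[\ell:K^\times\to A^1,\qquad\ell(\pi^{\bar\gamma}a^py)=\bar\gamma+\frac{d\bar y}{\bar y}\qquad(a\in K^\times,\ y\in\OO_K^\times).\]
It kills $K^{\times p}$, $U^{>0}$ and $-1$. It is compatible with extensions having value group $\Gamma$, and over $K^\unr$ it is $\Gal(k)$-equivariant.

\begin{proposition}\label{prop log}
The map $\ell$ extends to a morphism of graded rings $\ell:\kk_*(K)\to A$. In degree $q$ its kernel is $u_q^{>0}$ and its image is $\bigoplus_j\Lambda^j(\Gamma/p\Gamma)\otimes\nu_{q-j}(k)$.
\end{proposition}

\begin{proof}
We check that $\ell(x)\wedge\ell(1-x)=0$. If $x$ or $1-x$ has positive value, one of the factors is zero. If $v(x)<0$, then $1-x=-x(1-x^{-1})$ and the factors are equal. Otherwise both factors are multiples of $d\bar x$.

By Lemma \ref{lem symbols}(ii), elements of degree $1$ have square zero in the ring $\kk_*(K)/u_*^{>0}$. Also, Steinberg relations lift from $k^\times=\OO_K^\times/U^{>0}$ to $\OO_K^\times$. So the rule of Theorem \ref{thm graded}(i) defines a ring morphism
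\[\rho^0:\Lambda^*(\Gamma/p\Gamma)\otimes\kk_*(k)\to\kk_*(K)/u_*^{>0}.\]
It is onto in degree $1$, hence in all degrees. The composite $\ell\circ\rho^0=\mathrm{id}\otimes\mathrm{dlog}$ is injective and has the stated image by (F2). The proposition follows, and $\rho^0$ is an isomorphism.
\end{proof}

\section{Maximally complete fields}\label{sec maximal}

In this section $K$ is maximally complete.

\begin{definition}
A finite family $t=(t_1,\dots,t_n)$ in $K^\times$ is \emph{free} if the units among the $t_j$ have $p$-independent residues, and the values of the other $t_j$ are linearly independent in $\Gamma/p\Gamma$. To \emph{enlarge} $t$ is to append finitely many elements (possibly none) so that it stays free.
\end{definition}

For Theorem \ref{thm cd} we only need a free family of length $g+r$, to which nothing can be appended. Enlargements serve to cover infinite $g$ or $r$ in Theorem \ref{thm limit}.

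Let $t$ be free and let $I=\{0,\dots,p-1\}^n$. For $i\in I$ and $\lambda\in K^I$, put
\[t^i=t_1^{i_1}\cdots t_n^{i_n},\qquad\Sigma(\lambda)=\sum_{i\in I}\lambda_i^pt^i,\qquad w(\lambda)=\min_{i\in I}v(\lambda_i^pt^i).\]
For $S\subseteq\{1,\dots,n\}$, let $t_S$ be the list of the $t_j$ with $j\in S$, in increasing order of $j$.

\begin{lemma}\label{lem free}
\begin{enumerate}
\item[(i)] We have $v(\Sigma(\lambda))=w(\lambda)$ for all $\lambda\in K^I$.
\item[(ii)] Let $z\in K^\times$. Either $z\in\Sigma(\lambda)U^{>0}$ for some $\lambda\in K^I$, or $z=\mu^pt^it_{n+1}$ with $\mu\in K^\times$, $i\in I$ and $(t_1,\dots,t_{n+1})$ free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda\neq0$. The terms of least value involve the same monomial in the non-units $t_j$. Divide them by this monomial and by a suitable $p$-th power. Their sum then reduces to a nontrivial $k^p$-linear combination of distinct monomials in the residues of the units $t_j$. This is nonzero by $p$-independence.

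(ii) If $v(z)\notin p\Gamma+\sum_j\Z v(t_j)$, take $t_{n+1}=z$. Otherwise $z=\mu^pt^iy$, where $y$ is a unit and $t^i$ involves only non-units. If $\bar y$ lies in the field generated over $k^p$ by the residues of the units $t_j$, expanding $\bar y$ gives the first alternative. If not, take $t_{n+1}=y$.
\end{proof}

Maximal completeness enters the article only through the next proposition.

\begin{proposition}\label{prop product}
Let $t$ be free, $\gamma>0$ and $u\in U^\gamma$. After enlarging $t$, there is $\lambda\in K^I$ with $w(\lambda)\geq\gamma$ and
\[u\in U^e\cdot(1-\lambda_0)^p\prod_{i\neq0}(1-\lambda_i^pt^i).\]
\end{proposition}

\begin{proof}
We may assume that $\gamma\leq e$. On the additive group $B=\{\lambda\in K^I:w(\lambda)\geq\gamma\}$, define $f_0(\lambda)=(1-\lambda_0)^p$, $f_i(\lambda)=1-\lambda_i^pt^i$ for $i\neq0$, and $f=\prod_if_i$. All these maps take values in $U^{>0}$.

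Let $\lambda,\eps\in B$ and $\delta=\min\{w(\eps),e\}$. The binomial formula gives
\[v\bigl(f_i(\lambda+\eps)-f_i(\lambda)+\eps_i^pt^i\bigr)\geq v(p)+\delta/p.\]
Indeed, for $i=0$ the expression lies in $p\eps_0\OO_K$. For $i\neq0$ it is a sum of terms $-\binom pa\lambda_i^{p-a}\eps_i^at^i$ with $0<a<p$, of value at least $v(p)+\frac{p-a}p\gamma+\frac ap\delta$. Now $v(p)+\delta/p\geq\delta$, with strict inequality if $\delta<e$. Changing the factors of $f$ one at a time, we get $v(f(\lambda+\eps)-f(\lambda))\geq\delta$, and
\begin{equation}\label{eq linear}
v\bigl(f(\lambda+\eps)-f(\lambda)+\Sigma(\eps)\bigr)>w(\eps)\qquad\text{if }w(\eps)<e.
\end{equation}
By Lemma \ref{lem free}(i), it follows that
\begin{equation}\label{eq isometry}
\min\{v(f(\lambda+\eps)-f(\lambda)),e\}=\min\{w(\eps),e\}.
\end{equation}

For $\gamma\leq\delta\leq e$, let $B_\delta=\{\lambda\in B:v(u-f(\lambda))\geq\delta\}$. These sets decrease with $\delta$, and $0\in B_\gamma$. By \eqref{eq isometry}, a nonempty $B_\delta$ is a coset of $\{\eps:w(\eps)\geq\delta\}$, hence a product of balls of $K$. Maximal completeness, applied in each coordinate, gives a point $\lambda$ lying in every nonempty $B_\delta$.

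Write $u=f(\lambda)(1-z)$, so that $v(z)\geq\gamma$. If $v(z)\geq e$ we are done, so assume that $v(z)<e$. Suppose that $z\in\Sigma(\eps)U^{>0}$ for some $\eps$. Then $w(\eps)=v(z)$, and \eqref{eq linear} gives $v(u-f(\lambda+\eps))>v(z)$, against the choice of $\lambda$. So Lemma \ref{lem free}(ii) gives $z=\mu^pt^it_{n+1}$ for a longer free family, and $1-z$ is the factor of index $(i,1)$ in an expansion for that family.
\end{proof}

\begin{corollary}\label{cor slots}
Let $t$ be free, $\gamma>0$ and $a\in u_q^\gamma$. After enlarging $t$, there are $x_S\in U^\gamma$ with
\[a\equiv\sum_{|S|=q-1}\{x_S,t_S\}\pmod{u_q^{\gamma^+}}.\]
\end{corollary}

\begin{proof}
Let $G_t$ be the group of all $y\in K^\times$ such that $\{U^\gamma,y\}\subseteq\sum_j\{U^\gamma,t_j\}+u_2^{\gamma^+}$. It grows when $t$ is enlarged. It contains $K^{\times p}$, the $t_j$ and, by Lemma \ref{lem symbols}(i), the group $U^{v(p)}$. Hence it contains $-1$ and $U^e$. By Lemma \ref{lem symbols}(iii), it contains every sum $y=\sum y_h$ with $y_h\in G_t$ and $v(y)=\min v(y_h)$. This applies to the nonzero $\Sigma(\lambda)$, and to the $1-\mu^pt^i$ lying in $U^{>0}$. By Lemma \ref{lem free}(ii) and Proposition \ref{prop product}, any given element of $K^\times$ therefore lies in $G_t$ after enlarging $t$.

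Write $a$ as a finite sum of symbols $\{x,y_2,\dots,y_q\}$ with $x\in U^\gamma$, and enlarge $t$ until all the $y_h$ lie in $G_t$. Modulo $u_q^{\gamma^+}$ we can then trade these entries, one at a time, for members of $t$. Symbols with a repeated $t_j$ disappear by Lemma \ref{lem symbols}(ii).
\end{proof}

\begin{lemma}\label{lem exchange}
Let $m=\mu^pt^i\neq0$ with $i\in I$ and $v(m)\geq\gamma>0$. Let $|S|=q-1$, and let $j\in S$ with $i_j\neq0$. Modulo $u_q^{\gamma^+}$, the symbol $\{1-m,t_S\}$ is a linear combination of the symbols $\{1-m,t_{(S\setminus\{j\})\cup\{h\}}\}$ with $h\notin S$ and $i_h\neq0$.
\end{lemma}

\begin{proof}
Multiply the relation $0=\{1-m,m\}=\sum_hi_h\{1-m,t_h\}$ by $\{t_{S\setminus\{j\}}\}$. The term $h=j$ is $\pm i_j\{1-m,t_S\}$, and the other terms with $h\in S$ lie in $u_q^{\gamma^+}$ by Lemma \ref{lem symbols}(ii).
\end{proof}

\section{Proof of Theorem \ref{thm cd}}\label{sec cd}

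\begin{proposition}\label{prop lower}
For every Henselian $K$ as in Section \ref{subsec setting}, $\dim_p(K)\geq g+\dim_p(k)$.
\end{proposition}

\begin{proof}
Let $0\leq j\leq g$ and $0\leq m\leq r$ be integers, and put $q=j+m$. Apply (F1) and Proposition \ref{prop log} to $K^\unr$, and choose a nonzero linear form on $\Lambda^j(\Gamma/p\Gamma)$. This gives a surjection of $\Gal(k)$-modules
\begin{equation}\label{eq surj}
H^q(K^\unr,\mu_p^{\otimes q})\twoheadrightarrow\nu_m(k^s).
\end{equation}
The target is nonzero, as $k^s$ has $m$ elements that are $p$-independent. Hence $\dim_p(K)\geq\dim_p(K^\unr)\geq g+r$, whether $g+r$ is finite or not.

It remains to treat the case where $g+r$ is finite and $H_p^{r+1}(l)\neq0$ for some finite extension $l/k$. Replacing $K$ by a finite extension with residue field $l$ preserves $g$ and $r$ and cannot increase $\dim_p(K)$. So we may assume that $l=k$. Take $j=g$ and $m=r$. By (F3), the functor $H^1(k,-)$ preserves the surjection \eqref{eq surj}, and $H^1(k,\nu_r(k^s))\cong H_p^{r+1}(k)\neq0$. Then \eqref{eq HS} shows that $H^{q+1}(K,\mu_p^{\otimes q})\neq0$, so $\dim_p(K)\geq g+r+1$.
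\end{proof}

\begin{proposition}\label{prop upper}
If $K$ is maximally complete and contains $\zeta$, then $\kk_q(K)=0$ for every integer $q>g+\dim_p(k)$.
\end{proposition}

\begin{proof}
Put $n=g+r$. Since $q>n$ we have $A^q=0$, so $\kk_q(K)=u_q^{>0}$ by Proposition \ref{prop log}. For any $\gamma>0$ the sequence $\gamma,\gamma^+,(\gamma^+)^+,\dots$ eventually exceeds $e$, and $u_q^{>e}=0$. It is therefore enough to show that $u_q^\gamma=u_q^{\gamma^+}$ for $0<\gamma\leq e$.

Fix a free family $t$ of length $n$; nothing can be appended to it. If $q>n+1$, the sum in Corollary \ref{cor slots} is empty and we are done. So let $q=n+1$. Then $\dim_p(k)=r$, and thus $H_p^{r+1}(k)=0$. By Corollary \ref{cor slots} we must show that the homomorphism
\[\phi:K^\times\to\kk_q(K)/u_q^{\gamma^+},\qquad x\mapsto\{x,t_1,\dots,t_n\},\]
kills $U^\gamma$. It kills $p$-th powers. By Lemma \ref{lem exchange} with $S=\{1,\dots,n\}$, it also kills every $1-\mu^pt^i\in U^\gamma$ with $i\neq0$. By Proposition \ref{prop product}, only $U^e$ is left.

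Number the $t_j$ so that $t_1,\dots,t_r$ are the units. Then $\Omega_k^r=k\omega$ with $\omega=\frac{d\bar t_1}{\bar t_1}\wedge\dots\wedge\frac{d\bar t_r}{\bar t_r}$, and $d\Omega_k^{r-1}=\sum_ik^p\,\bar t^{\,i}\omega$, where $i$ runs over the nonzero indices supported on $\{1,\dots,r\}$. So, given $x\in\OO_K$, the vanishing of $H_p^{r+1}(k)$ provides $z,\mu_i\in\OO_K$ with $\bar x=\bar z^p-\bar z-\sum_i\bar\mu_i^p\,\bar t^{\,i}$. Hence
\[1+\varpi^px\in U^{>e}\cdot\bigl(1+\varpi^p(z^p-z)\bigr)\prod_i\bigl(1-(\varpi\mu_i)^pt^i\bigr).\]
The first two factors are $p$-th powers by Lemma \ref{lem level e}, and we have just seen that $\phi$ kills the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cd}]
Given Proposition \ref{prop lower}, we may assume that $K$ is maximally complete and that $N=g+\dim_p(k)$ is finite, and we must show that $\dim_p(K)\leq N$. Let $K_p$ be the fixed field of a pro-$p$-Sylow subgroup of $\Gal(K)$. It is a filtered union of finite extensions $L$ of $K$ containing $\zeta$. Each $L$ is maximally complete, has the same $g$, and has a residue field of $p$-dimension at most $\dim_p(k)$. So $\kk_{N+1}(L)=0$ by Proposition \ref{prop upper}. By (F1) we get $H^{N+1}(K_p,\Z/p\Z)=0$, and therefore $\dim_p(K)=\dim_p(K_p)\leq N$ by \cite[I, \S3.3 and \S4.1]{Serre}.
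\end{proof}

\section{Proof of Theorem \ref{thm graded}}\label{sec graded}

Here $K$ is Henselian and contains $\zeta$. Item (i) was shown in the proof of Proposition \ref{prop log}, and the vanishing of $u_q^{>e}$ in Lemma \ref{lem level e}. Fix $\gamma$ and $c$ as in the statement, so that $\ell(c)=\bar\gamma$. Extend $d$ to the graded derivation of $A$ that kills $\Gamma/p\Gamma$, and put $D\omega=d\omega+\bar\gamma\wedge\omega$. The elements $\bar x\,\ell(y)$, with $x\in\OO_K^\times$ and $y$ a symbol, generate $A$ additively, and
\begin{equation}\label{eq D}
D(\bar x\,\ell(y))=\bar x\,\ell(cx)\wedge\ell(y).
\end{equation}

\subsection{Step 1: the morphism $\rho$}

\begin{lemma}\label{lem rho}
There is a surjective homomorphism $\rho:A^{q-1}\to u_q^\gamma/u_q^{>\gamma}$ such that $\rho(\bar x\,\ell(y))=\{1+cx\}\cdot y$ for $x\in\OO_K$ and $y\in\kk_{q-1}(K)$. It kills $DA^{q-2}$.
\end{lemma}

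\begin{proof}
Let $W=K^\times/K^{\times p}U^{>0}=\Gamma/p\Gamma\oplus k^\times/k^{\times p}$. The class of $\{1+cx,y_2,\dots,y_q\}$ modulo $u_q^{>\gamma}$ is an additive function of $\bar x$. By Lemma \ref{lem symbols}(i) and (ii), it is multilinear and alternating in $y_2,\dots,y_q\in W$. We obtain a surjection $\Lambda_k^{q-1}(k\otimes W)\to u_q^\gamma/u_q^{>\gamma}$.

The kernel of the surjection $k\otimes W\to A^1$ induced by $\ell$ is spanned over $k$ by the elements
\[(a+b)\otimes(a+b)-a\otimes a-b\otimes b\qquad(a,b,a+b\in k^\times).\]
Indeed, modulo their span $a\mapsto a\otimes a$ is a derivation of $k$, and this provides an inverse map on $\Omega^1_k$. Our surjection kills the ideal generated by these elements, because Lemma \ref{lem symbols}(iii) gives $\{1+cx(a+b),a+b\}\equiv\{1+cxa,a\}+\{1+cxb,b\}$ for units $a$, $b$, $a+b$. So it factors through $A^{q-1}$.

The last assertion follows from \eqref{eq D}, as $\ell(cx)=\ell(-cx)$ and $\{1+cx,-cx\}=0$.
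\end{proof}

On the summand of index $j$, the rule of Theorem \ref{thm graded} is $(-1)^j\rho$. So we only have to determine the kernel of $\rho$.

\subsection{Step 2: the case $\gamma=e$}

Now $D=d$ and $\rho$ takes values in $u_q^e$. By Lemmas \ref{lem rho} and \ref{lem level e}, it factors through
\[H=\bigoplus_j\Lambda^j(\Gamma/p\Gamma)\otimes H_p^{q-j}(k).\]
Identify $\mu_p$ with $\Z/p\Z$ by means of $\zeta$. By Lemma \ref{lem level e}, the group $u_q^e$ dies over $K^\unr$. So (F1), \eqref{eq HS}, Proposition \ref{prop log} and (F3) give maps
\[u_q^e\longrightarrow H^1(k,\kk_{q-1}(K^\unr))\xrightarrow{\ \ell\ }\bigoplus_j\Lambda^j(\Gamma/p\Gamma)\otimes H^1(k,\nu_{q-1-j}(k^s))\cong H.\]
By Lemma \ref{lem level e} and the compatibility of the spectral sequence with cup products, the first map sends $\{1+\varpi^px\}\cdot y$ to $\chi_{\bar x}\cup y$. This goes to $\chi_{\bar x}\cup\ell(y)$, which is the class of $\bar x\,\ell(y)$ in $H$. The composite is thus a left inverse of $\rho:H\to u_q^e$, and item (iv) follows.

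\subsection{Step 3: the case $0<\gamma<e$}

\begin{lemma}\label{lem generic}
If $\eta\in\Omega_k^m$ and $X\eta$ vanishes in $H_p^{m+1}(k(X))$, then $\eta=0$.
\end{lemma}

\begin{proof}
Let $R=\Omega_k^*\oplus\frac{dX}X\wedge\Omega_k^*$, so that $\Omega^*_{k(X)}=k(X)\otimes_kR$. Expanding at infinity, we write a form as a series $\theta=\sum_{i\leq N}X^i\theta_i$ with $\theta_i\in R$. Then $(d\theta)_i=d\theta_i+i\frac{dX}X\wedge\theta_i$. Fix a $k$-basis of $R$ made of logarithmic forms, and let $\Phi$ raise the coordinates of a form to the $p$-th power. Then $\Phi$ lifts $C^{-1}$, and $\Phi\theta=\sum X^{pi}\Phi\theta_i$.

By assumption $X\eta=\Phi\theta-\theta+d\xi$ for some forms $\theta$ and $\xi$. If $\theta$ had a nonzero leading term of degree $N\geq1$, the coefficients of $X^{pN}$ would give $\Phi\theta_N=-d\xi_{pN}$, against the injectivity of $C^{-1}$. So $\theta_i=0$ for $i\geq1$, and the coefficients of $X$ give $X\eta=d(X\xi_1)$. Hence $0=d(X\eta)=dX\wedge\eta+Xd\eta$, and $\eta=0$.
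\end{proof}

\begin{proposition}\label{prop kernel}
If $\gamma<e$, $\omega\in A^{q-1}$ and $\rho(\omega)=0$, then $D\omega=0$.
\end{proposition}

\begin{proof}
Let $K'$ be the Henselization of $K(X)$ for the Gauss valuation. Its value group is $\Gamma$ and its residue field is $k(X)$. Let $\rho'$ be the map of Lemma \ref{lem rho} for $K'$, in level $e$ and degree $q+1$. The unit $b=1-\varpi^pc^{-1}X$ satisfies $v(b-1)=e-\gamma>0$. Since the filtration of $K'$ vanishes beyond $e$, Lemma \ref{lem symbols}(i) shows that multiplication by $\{b\}$ kills $u_q^{>\gamma}$, and that
\[\{1+cx,b\}=\left\{1+\varpi^pxX,\frac{cxb}{1+cx}\right\}=\{1+\varpi^pxX,cx\}\qquad(x\in\OO_K^\times).\]
By \eqref{eq D}, this means that $\{b\}\cdot\rho(\omega)=-\rho'(X\,D\omega)$ for all $\omega\in A^{q-1}$. If $\rho(\omega)=0$, Step 2 over $K'$ shows that $X\,D\omega$ vanishes in $\bigoplus_j\Lambda^j(\Gamma/p\Gamma)\otimes H_p^{q+1-j}(k(X))$. Apply Lemma \ref{lem generic} to the coordinates of $D\omega$ in a basis of each $\Lambda^j(\Gamma/p\Gamma)$.
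\end{proof}

Suppose that $\gamma\notin p\Gamma$, and let $A_\Delta=\Lambda^*\Delta\otimes\Omega_k^*$. Then $A=A_\Delta\oplus(\bar\gamma\wedge A_\Delta)$, and $d$ preserves $A_\Delta$. So $D$ is injective on $A_\Delta$, and $A=A_\Delta+DA_\Delta$. By Proposition \ref{prop kernel} and Lemma \ref{lem rho}, the restriction of $\rho$ to $A_\Delta^{q-1}$ is bijective. This is item (ii).

Suppose that $\gamma\in p\Gamma$, so that $D=d$ and $c=c_0^p$ with $c_0\in K$. By (F4), the kernel of $d$ on $A^{q-1}$ is generated by $dA^{q-2}$ and the elements $\bar x^p\ell(y)$. The map $\rho$ kills the former by Lemma \ref{lem rho}. It kills the latter because $v(p)+\gamma/p>\gamma$, which gives $1+cx^p\in(1+c_0x)^pU^{>\gamma}$. With Proposition \ref{prop kernel} we get $\ker\rho=\ker d$. This is item (iii), and Theorem \ref{thm graded} is proved.\qed

\section{Proof of Theorem \ref{thm limit}}\label{sec limit}

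Let $a\in\bigcap_{\gamma<\delta}u_q^\gamma$. We put $a$ in a normal form from which its level can be read. Choose $0<\gamma<\delta$ with $\gamma^+\geq\delta$. Corollary \ref{cor slots} gives a free family $(t_1,\dots,t_n)$ and elements $x_S\in U^\gamma$, indexed by the subsets $S\subseteq\{1,\dots,n\}$ of size $q-1$, such that
\[a\equiv\sum_S\{x_S,t_S\}\pmod{u_q^\delta}.\]
For a multi-index $i\neq0$, let $j(i)$ be the largest $j$ with $i_j\neq0$.

We treat these finitely many sets $S$ once each, in decreasing order of $\sum_{j\in S}j$. To treat $S$, expand $x_S$ by Proposition \ref{prop product}, enlarging $t$ if necessary. The $p$-th power and the factor in $U^e$ contribute nothing modulo $u_q^\delta$. Keep the factors $1-\lambda_i^pt^i$ with $j(i)\notin S$. If $j(i)\in S$, apply Lemma \ref{lem exchange} with $j=j(i)$. It rewrites $\{1-\lambda_i^pt^i,t_S\}$ in terms of sets $S'$ obtained from $S$ by replacing $j(i)$ with a smaller index. These sets have not been treated yet, and we absorb the new terms into the $x_{S'}$. At the end,
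\begin{equation}\label{eq normal}
a\equiv\sum_S\sum_{i\neq0}\{1-m_{i,S},t_S\}\pmod{u_q^\delta},
\end{equation}
where $m_{i,S}=\lambda_{i,S}^pt^i$ has value at least $\gamma$, and $m_{i,S}=0$ whenever $j(i)\in S$.

If all the $m_{i,S}$ have value at least $\delta$, then $a\in u_q^\delta$, as required. Suppose instead that their least value is $\beta<\delta$. Use the maps $\rho$ and $D$ of Section \ref{sec graded} in level $\beta<e$, with $c\in\pi^{\bar\beta}K^{\times p}$ of value $\beta$, and let $z_{i,S}\in k$ be the residue of $m_{i,S}/c$. By hypothesis $a\in u_q^{>\beta}$, so \eqref{eq normal} shows that $\rho$ kills $\sum z_{i,S}\,\ell(\{t_S\})$. Proposition \ref{prop kernel} and \eqref{eq D} give
\begin{equation}\label{eq relation}
\sum_{i,S}z_{i,S}\sum_ji_j\,\ell(t_j)\wedge\ell(\{t_S\})=0.
\end{equation}
Since $t$ is free, the $\ell(t_j)$ are linearly independent over $k$, and hence so are the $\ell(\{t_T\})$ with $|T|=q$. Next, let $E_i\subseteq k$ be the additive group of residues of the integral elements of the form $\mu^pt^i/c$. It contains every $z_{i,S}$, and the sum of the $E_i$ is direct by Lemma \ref{lem free}(i). So \eqref{eq relation} splits into one relation for each $i$ and each $T$:
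\[\sum_{j\in T}\pm\,i_j\,z_{i,T\setminus\{j\}}=0,\]
where $z_{i,S}=0$ if $S$ does not occur in \eqref{eq normal}. Choose $(i,S)$ with $z_{i,S}\neq0$. Then $j(i)\notin S$, and we take $T=S\cup\{j(i)\}$. For $j\neq j(i)$ the set $T\setminus\{j\}$ contains $j(i)$, so the corresponding term is zero. We are left with $i_{j(i)}z_{i,S}=0$, a contradiction.\qed

\end{document}
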